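# On the character degree sets of symmetric groups and their double covers

Claude

*Autonomous unpublished manuscript*

*Abstract*: Write $\mathrm{cd}(G)$ for the set of irreducible character degrees of a finite group $G$. We prove that $\mathrm{cd}(G)=\mathrm{cd}(Sym_n)$ implies $G/Z(G)\simeq Sym_n$ for every $n\ge5$. This solves a problem of Vasil'ev. For $n\geq100$ we also determine the groups with the same degree set as a double cover of $Alt_n$ or $Sym_n$.

## 1. Introduction

All groups are finite. Set $\mathrm{cd}(G)=\{\chi(1)\mid\chi\in\mathrm{Irr}(G)\}$ and $b(G)=\max\mathrm{cd}(G)$. Huppert [13] conjectured that a non-abelian simple group is determined by its degree set up to an abelian direct factor. In 2026 Vasil'ev listed the following question as open.

**Vasil'ev's Problem (see [22], Problem 3.3).** *Do the equalities $|G|=|Sym_n|$ and $\mathrm{cd}(G)=\mathrm{cd}(Sym_n)$ force $G\simeq Sym_n$?*

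Tong-Viet [21] showed that $Sym_n$ is determined by its degrees counted *with multiplicities*. Bessenrodt, Nguyen, Olsson and Tong-Viet [2] treated the double covers under the same hypothesis. Without multiplicities, Bessenrodt, Tong-Viet and Zhang [3] proved Huppert's conjecture for $Alt_n$. Hung, Majozi, Tong-Viet and Wakefield [12] extended the conjecture to quasisimple groups whose simple quotient has cyclic Schur multiplier, with a central product in place of the direct product. Such statements do not hold for all families: Wang and Zheng recently found a counterexample to Huppert's conjecture (see [4]).

Our main result needs neither the multiplicities nor the order.

**Theorem.** *Let $G$ be a finite group.*

*(i) If $n\ge5$ and $\mathrm{cd}(G)=\mathrm{cd}(Sym_n)$, then $G/Z(G)\simeq Sym_n$. For $n\ge6$, the degree sets are equal if and only if $G/Z(G)\simeq Sym_n$ and $G'\simeq Alt_n$.*

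*(ii) Let $n\ge100$. If $\mathrm{cd}(G)$ and $\mathrm{cd}(Sym_n)$ have the same elements up to $n^3/2$, and $b(G)\le b(Sym_n)$, then $G'\simeq Alt_n$ or $G'\simeq 2.Alt_n$.*

*(iii) Let $n\ge100$ and let $H$ be a Schur double cover of $Alt_n$ or $Sym_n$. Then $\mathrm{cd}(G)=\mathrm{cd}(H)$ if and only if $G/Z(G)\simeq H/Z(H)$ and $G'\simeq2.Alt_n$.*

**Corollary.** *If $n\ge5$, $\mathrm{cd}(G)=\mathrm{cd}(Sym_n)$, and either $|G|=n!$ or $Z(G)=1$, then $G\simeq Sym_n$. The conjecture of [12] holds for $2.Alt_n$ when $n\ge100$.*

In (ii), only six nonlinear degrees lie below $n^3/2$. We do not treat double covers with $n<100$.

The plan has a parallel in Gorshkov's work on class sizes [9]. There one starts from an alternating composition factor and eliminates the rest of the group, because commuting pieces would produce a proper multiple of a maximal class size. Here products of characters replace products of commuting elements. The use of Lemmas 1, 3 and 4 follows [3, 13, 21]. The analysis of $\chi\bar\chi$ in Lemma 10 is of the kind used for Larsen's conjecture [10]. We rely on the classification of finite simple groups.

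## 2. Notation and preliminary results

For character theory we refer to [14], and for the degrees of individual groups to [6]. Let $k(G)$ be the number of conjugacy classes and $m(G)$ the least nonlinear degree. The $r$-part of an integer $D$ is $D_r$. Put
$$d=d_1=n-1,\quad d_2=\tfrac{n(n-3)}2,\quad d_3=\tfrac{(n-1)(n-2)}2=d_2+1,\quad d_4=\tfrac{n(n-1)(n-5)}6,$$
$$d_5=\tfrac{(n-1)(n-2)(n-3)}6,\quad d_6=\tfrac{n(n-2)(n-4)}3,\quad d_7=\tfrac{n(n-1)(n-2)(n-7)}{24}.$$
Note that $(d,d_2)=2$ if $n\equiv3\pmod4$, and $(d,d_2)=1$ otherwise.

**Lemma 1** ([18], [1]). *(a) For $n\ge15$ the smallest nonlinear degrees of $Sym_n$ are $d_1<\dots<d_7$. The first six arise only from partitions with a row or column of length at least $n-3$.*

*(b) For $n\ge10$, a nonlinear degree of $Sym_n$ which is a prime power equals $n-1$.*

The hook formula gives the following data. For $n\le9$ we list all nonlinear degrees. For $n\geq 10$ the three smallest are $d_1,d_2,d_3$, and we list those that come next.

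| $n$ | degrees |
|---|---|
| 5 | 4, 5, 6 |
| 6 | 5, 9, 10, 16 |
| 7 | 6, 14, 15, 20, 21, 35 |
| 8 | 7, 14, 20, 21, 28, 35, 42, 56, 64, 70, 90 |
| 9 | 8, 27, 28, 42, 48, 56, 70, 84, 105, 120, 162, 168, 189, 216 |
| 10 | 42, 75, 84, … |
| 11 | 110, 120, 132, 165, 210, 231, 252, 330, 385, 462, … |
| 12 | 132, 154, 165, 275, 297, 320, 330, 462, 616, … |
| 13 | 208, 220, 429, 495, 572, 792, … |
| 14 | 273, … |
| 15 | 350, 364, 715, 910, 1001, 1430, … |
| 16 | 440, 455, 896, 1260, 1365, 1430, 2548, … |
| 17 | 544, 560, 1105, 1700, 1820, 3536, … |
| 18 | 663, 680, 1344, 2244, 2380, … |

In addition, $Sym_{10}$ has degrees $448$, $525$ and $b(Sym_{10})=768$. The group $Sym_{14}$ has degrees $8085$, $9504$ and $b(Sym_{14})=69498$.

**Lemma 2.** *Let $n\ge10$.*

*(a) $Sym_n$ has no degree in $(d_3,n(n-2)]$, except $42$ and $75$ when $n=10$.*

*(b) If $n\ne10,14$ and $j\mid(d,d_2)$, then $dd_2/j\notin\mathrm{cd}(Sym_n)$.*

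*(c) If $n\neq 13$ is odd and $j\mid(d,d_3)$, then $dd_3/j\notin\mathrm{cd}(Sym_n)$.*

*Proof.* For $n\le18$ use the table. For $n\ge19$ we have
$$n(n-2)<d_4<d_5<dd_2/2<d_6<dd_2<dd_3<d_7,$$
which gives (a) and (b). The numbers in (c) have the form $(n-1)(n-2)c$ with $c\mid(n-1)/2$. Equality with $d_4$ would give $n-2\mid6$, and equality with $d_6$ would give $n-1\mid3$. Equality with $d_5$ gives $c=(n-3)/6$. Then $c\mid3c+1$, so $n=9$. ∎

**Lemma 3.** *Let $G/N$ be solvable and non-abelian, with all proper quotients abelian. Then $\mathrm{cd}(G/N)=\{1,f\}$, and for some prime $r$ one of the following holds.*

*(a) $G/N$ is an $r$-group, and $fD\in\mathrm{cd}(G)$ for every $D\in\mathrm{cd}(G)$ prime to $r$.*

*(b) $G/N$ is a Frobenius group with a cyclic complement of order $f$ acting irreducibly on an elementary abelian $r$-group $V$. Suppose that $D\in\mathrm{cd}(G)$ and $fD/j\notin\mathrm{cd}(G)$ for all $j\mid(f,D)$. Then $|V|$ divides $D^2$. If also $(f,D)=1$, then $D$ is divisible by a power $u>1$ of $r$ with $u\equiv\pm1\pmod f$.*

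*Proof.* Everything except the last sentence follows from [14, 12.3, 12.4] and Gallagher's theorem.

Let $V=F/N$ and let $\chi(1)=D$ be prime to $f$. Then $\chi_F$ is irreducible, and $\chi_N$ is reducible by Gallagher's theorem. By [14, 6.18], either $\chi_F$ is induced from $N$, or $\chi_N=u\theta$ with $\theta$ irreducible and $u^2=|V|$. In the first case take $u=|V|$. In the second, $\theta$ defines a nondegenerate $G$-invariant alternating form on $V$. An irreducible cyclic subgroup of $Sp(V)$ has order dividing $u+1$. ∎

**Lemma 4** ([17, Theorems 2.4, 2.5]). *A unipotent character of a simple group $S$ of Lie type extends to its inertia group in $Aut(S)$, and this inertia group has index at most $3$. The Steinberg character extends to $Aut(S)$.*

**Lemma 5.** *Let $n\ge5$ and $I\le Alt_n$. Then $k(I)\le5^{(n-1)/3}$. If $k(I)\ge|Alt_n:I|$, then $I$ contains $Alt(\Delta)$ for some set $\Delta$ of more than $2n/3$ points.*

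*Proof.* The first assertion is the main theorem of [8]. We have $5^{(n-1)/3}<\binom n{\lceil n/3\rceil}$, by checking $n=5,6,7$ and passing from $n$ to $n+3$.

By [7, Theorem 5.2A], a subgroup of index less than $\binom n{\lceil n/3\rceil}$ satisfies one of the following:

- it contains such an $Alt(\Delta)$;
- it is the stabilizer of a partition into two halves;
- it is $D_{10}$, $PSL_2(5)$, $PSL_3(2)$ or $AGL_3(2)$, for $n=5,6,7,8$ respectively.

The last four groups have $4,5,6,11$ classes and indices $6,6,15,15$. For $n=6,8$ the stabilizer of two halves has $6,16$ classes and index $10,35$. For $n\ge10$ its index $\frac12\binom n{n/2}$ exceeds $5^{(n-1)/3}$. ∎

**Lemma 6.** *We have $b(Sym_n)^2\le n!/2$ for $n\ge5$. The same bound holds for the double covers of $Alt_n$ and $Sym_n$ when $n\ge100$.*

*Proof.* The restriction of $\chi\in\mathrm{Irr}(Sym_n)$ to $Sym_{n-1}$ is a sum of $c$ distinct irreducible characters, where $c(c+1)/2\le n$. Hence $c\le n/2$, and $\chi(1)^2\le c\,(n-1)!$ by the Cauchy–Schwarz inequality. For spin characters the branching rule [11] gives a multiplicity-free restriction with $c\le2\sqrt{2n}\le n/2$, and the same argument applies. ∎

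Put $\beta=2^{\lfloor(n-2)/2\rfloor}$ and $\sigma=2^{\lfloor(n-3)/2\rfloor}(n-2)$. These are the degrees of the basic and second basic spin characters of $2.Alt_n$.

**Lemma 7.** *Let $n\ge100$.*

*(a) A faithful irreducible character of $2.Alt_n$ of degree at most $\sigma$ has degree $\beta$ or $\sigma$. We can write $\{\beta,\sigma\}=\{s_1,s_2\}$ so that the faithful irreducible characters of degree $s_1$ are $Sym_n$-invariant and those of degree $s_2$ are not.*

*(b) Neither $\beta$ nor $\sigma$ is a degree of $Alt_n$ or $Sym_n$.*

*Proof.* By [15], the characters in (a) belong to the strict partitions $(n)$ and $(n-1,1)$. These have opposite parity, so (a) follows from Schur's description of spin characters [11].

If (b) fails, then some partition $\lambda$ of $n$ has degree $f\in\{\beta,2\beta,\sigma,2\sigma\}$. Thus $f<n2^{n/2}$ and $f_2\ge2^{n/2-2}$. Assume that the first row is at least as long as the first column, and put $t=n-\lambda_1$.

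If $2t<n$, the first row has hooks of lengths $1,\dots,n-2t$. Then $f$ divides $(2t)!\binom n{2t}$, and $f_2\le n4^t$. It follows that $t\ge0.2n$ in every case.

By [19] there is a prime between $x$ and $14x/13$ for $x\ge118$. Together with the primes $97,107,113,127$, this gives a prime in $(0.9n,n-3]$ for every $n\geq100$. That prime does not divide $f$, so the largest hook has length $h>0.9n$.

If $\lambda_1\ge0.7n$, place $1,\dots,t$ at the start of the first row and any $t$ of the remaining numbers in the lower rows. This gives $f\ge\binom{\lambda_1}t$. If $\lambda_1<0.7n$, the leg length $l$ of the largest hook satisfies $0.2n<l\le(h-1)/2$, and $f\ge\binom{h-1}l$. In both cases Stirling's formula yields
$$f\ge\binom{\lceil0.7n\rceil}{\lceil0.2n\rceil}>\frac{0.9\cdot2^{0.604n}}{\sqrt n}>n2^{n/2},$$
a contradiction. ∎

## 3. Proof of Theorem

We first verify the converse assertions. If $G/Z(G)\simeq Sym_n$ and $G'\simeq Alt_n$, then $G$ embeds in $Sym_n\times G/G'$ as a supplement to the central factor $G/G'$. Hence $\mathrm{cd}(G)=\mathrm{cd}(Sym_n)$. If $G/Z(G)\simeq H/Z(H)$ and $G'\simeq2.Alt_n$, then both $\mathrm{cd}(G)$ and $\mathrm{cd}(H)$ consist of the degrees of all irreducible projective representations of $H/Z(H)$.

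From now on $G$ satisfies the degree hypothesis of (i), (ii) or (iii). Lemmas 1, 6 and 7 give the following two facts.

1. The sets $\mathrm{cd}(G)$ and $\mathrm{cd}(Sym_n)$ have the same elements up to $n^3/2$. For $n<100$ they are equal.
2. We have $b(G)^2\le n!/2$.

For (iii), the first fact uses $\min(\beta,d_7/2)>n^3/2$. In particular, $m(G)=d$, and Lemma 2 applies to $\mathrm{cd}(G)$.

**Lemma 8.** *If $n\le9$, then $G$ is non-solvable. If $n\ge10$, then no quotient of $G$ has degree set $\{1,d\}$.*

*Proof.* Otherwise Lemma 3 applies with $f\ge n-1$, and with $f=d$ if $n\ge10$.

Consider case (a). If $n\le10$ or $n=14$, the data of Section 2 give a degree $D$ prime to $r$ with $fD>b(G)$. For other $n$, the prime power $d$ is coprime to $d_2$, and we contradict Lemma 2(b). So case (b) holds.

Let $n\le9$. For $n=5,\dots,9$ respectively, the following degrees are maximal under divisibility:
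$$\{4,5,6\},\quad\{9,10,16\},\quad\{6,14,20\},\quad\{42,64,70,90\},\quad\{48,70,162\}.$$
Each listed degree $D$ satisfies $f\mid D$ or $D_r^2\ge|V|>f$. For every prime $r$, the listed degrees with $D_r^2<n$ have greatest common divisor less than $n-1$, unless $(n,r)=(9,3)$. In that case $f=70$, and $D=48$ gives a contradiction.

If $n=10$, apply Lemma 3 to $525$ and $768$. We get $|V|\mid9$, although $|V|>9$. If $n=14$, apply it to $8085$ and $9504$. We get $|V|\mid33^2$, which is impossible for a prime power congruent to $1$ modulo $13$.

In the remaining cases Lemma 2(b) gives $r\mid d_2$. Suppose that $n$ is even. Then $d_2$ has a prime power divisor $u=id+\delta$ with $i\geq1$ and $\delta=\pm1$. Since $(n,n-3)\mid3$, we have $u\le3n$, so $i\le3$. The identity $2i^2d_2=(id+i)(id-2i)$ shows that $u\mid(i-\delta)(2i+\delta)$. As $u\ge11i-1$, this forces $i=\delta=1$ and $u=n$. But $n\nmid d_2$.

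Thus $n$ is odd. Since $r\nmid d_3$, Lemmas 3 and 2(c) give $n=13$. The last assertion of Lemma 3, applied to $d_2=65$, gives $r=13$. Applying Lemma 3 to $495$, we obtain a degree which is prime to $13$ and divisible by $1980$. But the degrees of $Sym_{13}$ prime to $13$ are the numbers $\binom{12}i\le924$. ∎

The rest of the argument consists of three propositions.

**Proposition 1.** *$G$ has an almost simple quotient $X=G/C$ with socle $Alt_n$.*

**Proposition 2.** *$G$ has a normal subgroup $E$ isomorphic to $Alt_n$ or $2.Alt_n$ such that $C=C_G(E)$.*

**Proposition 3.** *We have $G'=E$, and the conclusions of the Theorem hold.*

## 4. Proof of Proposition 1

**Lemma 9.** *Proposition 1 holds for $n\le9$.*

*Proof.* By Lemma 8, $G$ has a non-abelian chief factor $S^k$ with $S$ simple. By the Itô–Michler theorem, $p^k$ divides a degree of $G$ for every prime $p$ dividing $|S|$. Hence all these primes are at most $7$. Taking $p\ge5$ gives $k=1$. So $G$ has an almost simple quotient $X$ with socle $S$.

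If $S=Alt_5$ or $Alt_6$, then $X$ has degree $4$ or $9$ respectively, so $S=Alt_n$. If $S=Alt_l$ with $7\le l\le10$, then $n\ge7$ and $l-1\in\mathrm{cd}(G)$, whence $l=n$. The only sporadic candidate is $J_2$, and it gives the impossible degree $36$.

Otherwise $S$ is of Lie type. By Lemma 4 its Steinberg degree belongs to $\{4,5,7,8,9,16,27,64\}$. This leaves five groups.

- For $PSL_2(7)$ and $PSL_2(8)$, the group $X$ has degrees $7$ and $8$.
- For $PSU_3(3)$, it has degrees $7$ and $27$.
- For $PSU_4(2)$, it has degree $81$.
- For $PSL_3(4)$, it has degree $64$ and a degree divisible by $63$.

Each possibility contradicts the table. ∎

Now let $n\ge10$. Choose a quotient $X$ of $G$ of least order having an irreducible character $\chi$ of degree $d$. Then $\chi$ is faithful.

**Lemma 10.** *$X$ is almost simple, and $\chi$ is irreducible on its socle $S$.*

*Proof.* Write $\chi=\varphi^X$ with $\varphi\in\mathrm{Irr}(U)$ primitive. Put $t=|X:U|$ and $e=\varphi(1)$. The character $(1_U)^X-1_X$ has degree less than $d$, so its constituents are linear and $U\trianglelefteq X$. If $e=1$, then $U$ is abelian of index $d$. Itô's theorem then gives $\mathrm{cd}(X)=\{1,d\}$, contrary to Lemma 8. Thus $e\ge2$.

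A primitive character is not fixed under multiplication by a nontrivial linear character. Hence $\varphi\bar\varphi-1_U$ has no linear constituent, and neither does $\eta=(\varphi\bar\varphi-1_U)^X$. The degree
$$\eta(1)=t(e^2-1)=d^2/t-t$$
is not divisible by $d=te$. Therefore $\eta$ has a constituent of degree at least $d_2>d^2/3$, and $t\le2$. If $t=2$, then $n$ is odd and $\eta(1)=d_2+(d-2)/2$. In this case $\eta$ is irreducible, contrary to Lemma 2(a). So $\chi$ is primitive and $\eta=\chi\bar\chi-1_X$.

We have $2d_3<\eta(1)=n(n-2)<3d_2$. For $n=10$, the number $80$ is not a sum of terms from $\{35,36,42,75\}$. By Lemma 2(a), $\eta$ has a constituent of degree $d$. Its kernel contains $Z(X)$, so $Z(X)=1$ by minimality. Primitivity now implies that $X$ has no nontrivial abelian normal subgroup.

Let $S_1\times\dots\times S_k$ be a minimal normal subgroup, with the $S_i$ simple. The restriction of $\chi$ to it is $c(\alpha_1\times\dots\times\alpha_k)$, where all $\alpha_i\in\mathrm{Irr}(S_i)$ have the same degree $a\ge3$. The group $N_X(S_1)$ fixes $\alpha_1$, so it acts on the traceless endomorphisms of the corresponding module. There are no nonzero $S_1$-fixed vectors in this action. Induction to $X$ gives a character of degree $k(a^2-1)$ without linear constituents. If $k\ge2$, this degree is less than $2a^k\le2d<d_2$, so it equals $d$. Then $a^k\mid k$, which is absurd. Thus $k=1$.

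By Clifford theory, $\chi$ is afforded by a tensor product of projective representations of degrees $a$ and $c$. Their endomorphism spaces afford ordinary characters $\pi_1,\pi_2$, each containing $1_X$, with $\pi_1\pi_2=\chi\bar\chi$. If $c>1$, the smaller of the characters $\pi_i-1_X$ is nonzero, has degree less than $d$, and is contained in $\eta$. This is impossible. So $c=1$ and $C_X(S_1)\le Z(X)=1$. ∎

We now have $m(S)\le d=m(X)$. A non-solvable group has at least four degrees [14, 12.15], so
$$|X|>2d_2^2. \tag{1}$$

**Lemma 11.** *$S\simeq Alt_n$.*

*Proof.* Suppose that $S=Alt_l$. By (1), $l\ge7$. Hence $m(X)=l-1$ and $l=n$.

Suppose that $S$ is sporadic or the Tits group. By [6], the second smallest nonlinear degree of $X$ is less than $(d+1)(d-2)/2=d_2$, unless $S$ is $McL$, $Co_2$ or $Co_3$. In the first case $d=22$ and $252\in\mathrm{cd}(X)$. In the other two, $d=23$ and $275\in\mathrm{cd}(X)$. Lemma 2(a) excludes these.

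Let $S$ be any other group of Lie type, in characteristic $p$. By Lemma 4, $Q=|S|_p\in\mathrm{cd}(X)$. The order formulas give $|Aut(S)|<Q^3\log_pQ$, which is less than $(Q^2-Q-2)^2/2$ for $Q\ge9$. Thus $Q\ne d$ by (1). Under hypothesis (i) this contradicts Lemma 1(b), so we may assume that $n\ge100$.

Neither $d_2$ nor $d_3$ is a prime power, whence $Q\ge d_4>d^3/7$. We use the values of $m(S)$ from [16, 20]. Since $d\ge\max(m(S),99)$, the inequality $Q>d^3/7$ excludes the types $A_1$, ${}^2B_2$, ${}^2G_2$, $G_2$, ${}^3D_4$ and ${}^2F_4$.

For the other types, observe that nonlinear degrees $u<v<d_4$ of $X$ must satisfy
$$(u,v)\in\{(d,d_2),\ (d,d_3),\ (d_2,d_3)\}. \tag{2}$$
In each case we choose two unipotent characters from [5, §§13.8, 13.9]. By [17, Theorem 2.5] they are $Aut(S)$-invariant, except for the second one in type $D_4$. Lemma 4 therefore gives degrees of $X$.

*Linear and unitary groups of dimension $l\ge3$.* Put $x=q$ or $x=-q$ respectively, and take
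$$u=\frac{|x^l-x|}{|x-1|},\qquad v=u\,\frac{|x^l-x^2|}{q^2-1}.$$
As $u\ge d\geq99$, the small exceptions in [20] do not occur, and $m(S)\ge u-1$. So $u<v\le2u^2\le2(d+1)^2<d_4$. The greatest common divisor of $u$ and $v$ is divisible by $q$, and for $q=2$ it is at least $u/3$. It thus exceeds $2$, and (2) forces $v=u(u-1)/2$. This is impossible since $u_p=q$ and $v_p=q^3$.

*Types $B_l$ and $C_l$, $l\ge2$.* Take
$$u=\frac{q(q^l-1)(q^{l-1}-1)}{2(q+1)},\qquad v=\frac{q(q^l-1)(q^{l-1}+1)}{2(q-1)}.$$
Since $m(S)\ge(q^l-1)/2$, we have $v\le q^{2l}\le(2d+1)^2<d_4$. But $u+1<v\le9u$, contrary to (2).

*Types $D_l$ and ${}^2D_l$, $l\ge4$.* With $\varepsilon=1$ and $\varepsilon=-1$ respectively, take
$$u=\frac{q(q^l-\varepsilon)(q^{l-2}+\varepsilon)}{q^2-1}<v=\frac{q^2(q^{2l-2}-1)}{q^2-1}.$$
Since $m(S)\ge q^{2l-4}$, we have $3v<4q^{2l-2}\le4d^{3/2}<d_2$. So $X$ has two distinct nonlinear degrees below $d_2$, which is impossible.

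*Types $F_4$, $E_6$, ${}^2E_6$, $E_7$, $E_8$.* Take respectively the pairs
$$(\phi_{4,1},\phi_{9,2}),\quad(\phi_{6,1},\phi_{20,2}),\quad(\phi'_{2,4},\phi_{4,1}),\quad(\phi_{7,1},\phi_{27,2}),\quad(\phi_{8,1},\phi_{35,2}).$$
In each pair the two degrees are distinct and less than $m(S)^2/3<d_2$. This gives the same contradiction. ∎

This proves Proposition 1.

## 5. Proof of Proposition 2

Let $L/C$ be the socle of $X$. Choose $E\trianglelefteq G$ minimal subject to $EC=L$. Then $E$ is perfect.

If two normal subgroups of $E$ supplement $C$ in $L$, then so does their commutator, and hence their intersection. By intersecting $G$-conjugates we see that every proper normal subgroup of $E$ lies in $C$.

Put $R=[E\cap C,E]$. Then $E/R$ is a perfect central extension of $Alt_n$. The groups $3.Alt_6$ and $3.Alt_7$ have degrees $6$ and $24$, which divide no degree of $Sym_6$ and $Sym_7$ respectively. So $E/R$ is $Alt_n$ or $2.Alt_n$.

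**Lemma 12.** *Let $\theta\in\mathrm{Irr}(R)$, and let $\bar I$ be the image in $Alt_n$ of its inertia group $I$ in $E$. Then $\bar I\ge Alt(\Delta)$ for some $\Delta$ with $|\Delta|>2n/3$.*

*Proof.* At most $k(I/R)$ irreducible characters of $I$ lie over $\theta$, and the squares of their degrees sum to $|I:R|\theta(1)^2$. So one of them has squared degree at least $|I:R|/k(I/R)\ge|\bar I|/k(\bar I)$. It induces irreducibly to $E$. Hence
$$|Alt_n|\ge b(G)^2\ge b(E)^2\ge|Alt_n|\,\frac{|Alt_n:\bar I|}{k(\bar I)},$$
and Lemma 5 applies. ∎

**Lemma 13.** *$R=1$.*

*Proof.* Suppose not. Passing to a quotient of $E$, we may assume that $R$ is a minimal normal subgroup. It is not central, because $Z_2(E)=Z(E)$ in a perfect group.

We construct a module $W$ with nontrivial action of $E/R$, in which the stabilizer of every vector contains the inertia group of some character of $R$. If $R$ is abelian, take $W=\mathrm{Irr}(R)$, written additively.

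If $R$ is non-abelian, it has more than one simple factor. Indeed, otherwise Schreier's conjecture gives $E=R\times C_E(R)$, and both factors lie in $C$. Let $W$ consist of the subsets of the set of simple factors, under symmetric difference. The stabilizer of a subset contains the inertia group of any irreducible character that is nontrivial on exactly those factors.

Each $3$-cycle has a unique preimage of order $3$ in $E/R$, and we let it act on $W$ through that preimage. The $3$-cycles fixing $w\in W$ generate, in $Alt_n$, a product of alternating groups on disjoint sets. Call these sets the blocks of $w$. By Lemma 12, one block $\Delta(w)$ has more than $2n/3$ points.

Choose $w$ with $|\Delta(w)|$ minimal, and let $\Gamma$ be the complement of $\Delta(w)$. The preimages of the $3$-cycles generate $E/R$, so $0<|\Gamma|<n/3$. Choose $g\in E$ with $\Gamma\cap\Gamma^g=\varnothing$. The complement $\Sigma$ of $\Gamma\cup\Gamma^g$ has at least three points.

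Every $3$-cycle on $\Sigma$ fixes $w+w^g$. A $3$-cycle with two points in $\Sigma$ and one outside fixes exactly one of $w$ and $w^g$, so it moves their sum. Therefore $\Sigma$ is a block of $w+w^g$. The other blocks have at most $2|\Gamma|<2n/3$ points. Hence $\Delta(w+w^g)=\Sigma$, which contradicts the choice of $w$. ∎

Thus $E$ is $Alt_n$ or $2.Alt_n$, and $[C,E]\le Z(E)$. The three subgroups lemma gives $C\le C_G(E)$. Equality holds because $X$ is almost simple. This proves Proposition 2.

## 6. Proof of Proposition 3

Put $Z=Z(E)=E\cap C$. If $n=6$, then $X$ is $Sym_6$ or $M_{10}$, since the other candidates have degree $8$ or $20$. For other $n$, $X$ is $Alt_n$ or $Sym_n$. So the central product $EC$ has index at most $2$ in $G$. Its irreducible characters are the products $\psi\nu$, where $\psi\in\mathrm{Irr}(E)$ and $\nu\in\mathrm{Irr}(C)$ lie over the same character of $Z$.

**Lemma 14.** *Under hypothesis (iii), $Z\ne1$, and some $\nu\in\mathrm{Irr}(C)$ of degree at most $2$ is nontrivial on $Z$.*

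*Proof.* The group $G$ has an irreducible character of degree $\beta$ or $2\beta$. Let $\psi\nu$ lie under it, and suppose that $\psi\nu$ is trivial on $Z$. Then $\psi(1)\le n-1$ by Lemma 1(b). Moreover,
$$\nu(1)^2\,\frac{|Alt_n|}{k(Alt_n)}\le\nu(1)^2\,b(Alt_n)^2\le b(G)^2\le|Alt_n|.$$
By Lemma 5, $\psi(1)\nu(1)\le(n-1)5^{(n-1)/6}<\beta/2$, a contradiction. So $\psi$ is nontrivial on $Z$. Hence $\psi(1)\ge\beta$ and $\nu(1)\le2$. ∎

**Lemma 15.** *$G'=E$ and $\mathrm{cd}(G/Z)=\mathrm{cd}(X)$.*

*Proof.* Under hypothesis (i) or (ii) we have $b(G)\le2b(Alt_n)$. Since $EC/Z\simeq Alt_n\times C/Z$, this gives $b(C/Z)\le2$. For $n=5$ we even have $b(C/Z)=1$, as $b(G)=6$.

Under hypothesis (iii) we have $b(G)\le2b(E)$. Choose $\psi\in\mathrm{Irr}(E)$ of degree $b(E)$. Every $\nu\in\mathrm{Irr}(C)$ over the same character of $Z$ has degree at most $2$. Each irreducible character of $C/Z$ is a constituent of $\nu_1\bar\nu_2$ for two such characters. Thus $b(C/Z)\le4$.

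In all cases $b(G/E)\le2b(C/Z)<n-1$, so $G/E$ is abelian. Finally, $G/Z$ embeds in $X\times G/E$ as a supplement to the central factor $G/E$, which gives the second assertion. ∎

Part (ii) of the Theorem is proved. We also obtain $[C,G]\le Z$. In particular $|C'|\le2$, so the irreducible characters of $C$ that are nontrivial on $Z$ all have the same degree, and this degree is a power of $2$.

**Lemma 16.** *Part (i) of the Theorem holds.*

*Proof.* Suppose that $Z=1$. Then $C=Z(G)$ and $\mathrm{cd}(X)=\mathrm{cd}(Sym_n)$. The main theorem of [3] implies $\mathrm{cd}(Alt_n)\ne\mathrm{cd}(Sym_n)$, and $M_{10}$ has no degree $5$. Hence $X\simeq Sym_n$.

Suppose that $Z\ne1$. An irreducible character of $G$ over a basic spin character of $E$ has $2$-power degree at least $\beta$. For $n\ge10$ we have $\beta>n-1$, contrary to Lemma 1(b). For $n=7,8,9$, the group $E$ has degree $36,24,160$ respectively, and this divides no degree of $Sym_n$.

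Let $\nu\in\mathrm{Irr}(C)$ be nontrivial on $Z$. If $n=6$, then $E$ has faithful characters of degrees $10$ and $4$. As $10$ is maximal under divisibility in $\mathrm{cd}(G)$, the character $\nu$ is linear. Then $G$ has degree $4$ or $8$, a contradiction.

If $n=5$, then $E$ has a faithful character of degree $6=b(G)$. So $\nu$ is linear and $G$-invariant, and $[C,G]\le Z\cap\ker\nu=1$. Thus $C=Z(G)$. Since $3\in\mathrm{cd}(Alt_5)$, we have $X\simeq Sym_5$. ∎

**Lemma 17.** *Part (iii) of the Theorem holds.*

*Proof.* Let $\chi\in\mathrm{Irr}(G)$ have degree $\beta$ or $\sigma$. By Lemmas 7(b) and 15, $\chi$ is nontrivial on $Z$. By Lemma 14, $\chi(1)=j\psi(1)$ with $j\le4$ and $\psi\in\mathrm{Irr}(E)$ faithful. Since $\sigma>4\beta$, Lemma 7(a) gives $j=1$. So $\chi_E$ is irreducible.

The number $s_1$ belongs to $\mathrm{cd}(H)$, so such a character $\chi$ exists. By Schur's lemma, $C$ acts by scalars in its representation. Therefore $[C,G]\le Z\cap\ker\chi=1$, and $C=Z(G)$.

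If $X=Alt_n$, then $\mathrm{cd}(G)=\mathrm{cd}(E)$ contains $s_2$. If $X=Sym_n$, then $s_2\notin\mathrm{cd}(G)$, since the faithful irreducible characters of $E$ of that degree are not invariant. The same criterion applies to $H$ in place of $G$. Hence $X\simeq H/Z(H)$. ∎

This completes the proof of Proposition 3 and of the Theorem. The Corollary is immediate from parts (i) and (iii).
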